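\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Czero}{\mathbf{C^0}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\title{Dissipative Non Local Balance Laws\\ via Almost Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Colombo and Guerra on the global well posedness of hyperbolic balance laws with a dissipative non local source. It rests on one observation, which does not involve the source: the Glimm functional and the stability functional are almost convex along segments. The estimate on the dependence on the source needs a correction, which we also provide.

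\medskip
\noindent\textit{Mathematics Subject Classification:} 35L65.
\end{abstract}

\section{Introduction and Main Result}

This note concerns the Cauchy problem for the strictly hyperbolic system
\begin{equation}\label{eq:BL}
\partial_t u+\partial_x f(u)=G(u),\qquad G(u)=g(u)+Q*u ,
\end{equation}
where $u$ takes values in $\R^n$, $Q$ is an integrable matrix valued kernel and the convolution acts on $x$.

For $Q=0$ and a diagonally dominant $g$, global solutions were constructed by Dafermos and Hsiao~\cite{DH}, and their continuous dependence was proved by Amadori and Guerra~\cite{AG}. Colombo and Guerra treated non local sources, first for small times~\cite{CG1} and then, in the dissipative case, for all times~\cite{CG}. We reprove the latter result.

Fix a matrix $R$ of right eigenvectors of $Df(0)$ and set $M=R^{-1}Dg(0)R$. As in~\cite{DH,CG}, $g$ is \emph{column diagonally dominant} if, for some $c>0$,
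\begin{equation}\label{eq:c}
M_{ii}+\sum_{j\ne i}|M_{ji}|<-c,\qquad i=1,\dots,n .
\end{equation}
We write $S$ for the Standard Riemann Semigroup (SRS) of $\partial_tu+\partial_xf(u)=0$, and $\norm{g}_*=\sup_{z\in\Omega\setminus\{0\}}|g(z)|/|z|$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^n$ be an open neighborhood of $0$. Suppose that
\begin{description}
\item[(F)] $f\in\mathbf{C^4}(\Omega;\R^n)$, $Df$ is strictly hyperbolic, and every characteristic field is genuinely nonlinear or linearly degenerate;
\item[(G)] $g\in\mathbf{C^{1,1}}(\Omega;\R^n)$ satisfies $g(0)=0$ and~\eqref{eq:c}, and $Q\in\Lone(\R;\R^{n\times n})$.
\end{description}
There are positive $\delta_*,\delta_1,\mathcal L,\kappa$, independent of $Q$, with the following property. If $0<\delta\le\delta_*$ and $\norm{Q}_{\Lone}\le\delta_1$, then the closed set $\D_\delta$ defined in Section~\ref{sec:outline} carries a semigroup $P\colon[0,+\infty[\,\times\D_\delta\to\D_\delta$ such that:
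\begin{enumerate}
\item[(1)] $\D_\delta$ contains every $u\in\Lone(\R;\Omega)$ with $\tv(u)\le\delta_2:=\delta/2$;
\item[(2)] each orbit $t\mapsto P_tu$ is a weak entropy solution of~\eqref{eq:BL} with datum $u$;
\item[(3)] for $u,v\in\D_\delta$ and $s,t\ge0$,
\begin{align*}
\norm{P_tu-P_tv}_{\Lone}&\le\mathcal L\,e^{-\kappa t}\,\norm{u-v}_{\Lone},\\
\norm{P_tu-P_su}_{\Lone}&\le\mathcal L\,(1+\norm{u}_{\Lone})\,|t-s| ;
\end{align*}
\item[(4)] for $u\in\D_\delta$, $\ \norm{P_tu-S_tu-t\,G(u)}_{\Lone}=o(t)$ as $t\to0+$.
\end{enumerate}
Let $\tilde f,\tilde g,\tilde Q$ be a second such system, with source $\tilde G$, semigroup $\tilde P$, constant $\tilde{\mathcal L}$ and domain $\tilde\D_{\tilde\delta}\subseteq\D_\delta$. Then, for $u\in\tilde\D_{\tilde\delta}$ and $t\ge0$,
\begin{align}
&\norm{P_tu-\tilde P_tu}_{\Lone}
\le\mathcal L\,\norm{Df-D\tilde f}_{\Czero}\,t+\mathcal L\int_0^t\norm{(G-\tilde G)(\tilde P_ru)}_{\Lone}\,dr\label{eq:dep1}\\
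&\qquad\le\mathcal L\,\norm{Df-D\tilde f}_{\Czero}\,t+\mathcal L\tilde{\mathcal L}\,\norm{u}_{\Lone}\bigl(\norm{g-\tilde g}_*+\norm{Q-\tilde Q}_{\Lone}\bigr)\,t .\label{eq:dep2}
\end{align}
\end{theorem}

This is \cite[Theorem~1.1]{CG}, with one necessary change. There, the contribution of the sources to~\eqref{eq:dep2} is printed as $\mathcal L(\norm{g-\tilde g}_{\Czero}+\norm{Q-\tilde Q}_{\Lone})\,t$, and in that form the estimate is false. Take $\Omega=\,]-1,1[$, $f=\tilde f=0$, $g(z)=-z$ and $Q=0$. By~(4), the printed form would imply
\[
\norm{G(u)-\tilde G(u)}_{\Lone}\le\mathcal L\bigl(\norm{g-\tilde g}_{\Czero}+\norm{\tilde Q}_{\Lone}\bigr).
\]
Let $u=a\chi_{[0,\ell]}$, with $a>0$ small and $\ell\to\infty$. The inequality fails for $\tilde g=2g$, $\tilde Q=0$, and also for $\tilde g=g$ and any nonzero $\tilde Q\ge0$. So the factor $\norm{u}_{\Lone}$ is needed. The norm $\norm{\cdot}_*$ is needed for uniformity in $\tilde g$: with a fixed $u>0$, $\tilde Q=0$ and $\tilde g(z)=-z-\eps^2\arctan(z/\eps)$, the inequality fails as $\eps\to0$. If the constant may depend on both systems and on a bound for $\norm{u}_{\Lone}$, then the printed form follows from~\eqref{eq:dep2}.

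We keep the splitting scheme and the two functionals used in~\cite{CG}. Most of the work in that paper goes into showing that an Euler step of the source decreases these functionals. This takes a second order expansion of the wave strengths, a discretization of the convolution, and a term by term study of the stability functional with a case distinction on signs. We replace all of this with the identity
\begin{equation}\label{eq:idea}
u+s\,G(u)=(1-\theta)\,u+\theta\,Ju,\qquad J=\Id+\tau G,\quad\theta=s/\tau .
\end{equation}
For a suitable \emph{fixed} $\tau$, the map $J$ strictly reduces the plain $\Lone$ distance and the plain total variation. Lemma~\ref{lem:convex} shows that the functionals are convex up to a relative error $O(\theta\delta)$, and the gain $c\tau\theta/2$ coming from $J$ absorbs this error. The waves produced by the source are never computed.

Convergence is then proved as for Riemann sums. We need neither the local theory in~\cite{CG1} nor the theory of flows in metric spaces in~\cite{CG3}. All quoted results concern the case $G=0$.

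Writing a time step as a convex combination of contractive Euler steps is a classical device for convex functionals, see for instance~\cite{SO}. What is added here is that it survives for the non convex functionals of the theory of systems. The convergence argument is of the sewing lemma type~\cite{FPM} and plays the role that \cite{CG3} has in~\cite{CG}.

\section{Outline of the Proof}\label{sec:outline}

This section fixes the notation, lists what we use about $S$ and states four lemmas. The proofs are in Section~\ref{sec:tech}.

The signs of the columns of $R$ do not affect~\eqref{eq:c}. Choose them so that each genuinely nonlinear eigenvalue $\lambda_i$ increases along its eigenvector, and take $R^{-1}u$ as the new unknown. Now $Dg(0)=M$, and the eigenvectors of $Df(0)$ form the canonical basis $e_1,\dots,e_n$. On $\R^n$ we use the norm $|z|=\sum_i|z_i|$. Matrix norms, the total variation and the $\Lone$ norm, written $\norm{\cdot}$ from now on, all refer to it. These choices change the constants in Theorem~\ref{thm:main} only by factors depending on $R$. The letter $C$ denotes constants depending only on $f$, $g$, $R$ and $c$, and $\delta$ is small in terms of the same data.

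A \emph{step function} is a piecewise constant $\Lone$ function with finitely many jumps. Any $u\in\Lone$ of bounded variation satisfies $\norm{u}_{\mathbf{L^\infty}}\le\tv(u)$ and is an $\Lone$ limit of step functions of variation at most $\tv(u)$.

Parametrize the $i$-th Lax curve $\sigma\mapsto\psi_i(\sigma)(a)$ and the $i$-th shock curve through $a$ as in~\cite{AG,CG2}. The parameter is a fixed positive multiple of $\lambda_i-\lambda_i(a)$ for a genuinely nonlinear field and the arc length otherwise, and the tangent at $\sigma=0$, $a=0$ is $e_i$. For $a,b$ in a small ball $U$ around $0$, let $E(a,b)\in\R^n$ list the parameters of the Lax curves that lead from $a$ to $b$, in the order $1,\dots,n$. Define $H(a,b)$ in the same way with shock curves. Both maps are $\mathbf{C^2}$ and vanish for $a=b$, see~\cite[Chapter~5]{B}. Averaging the derivative in $b$ over a segment, we write each of them as
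\begin{equation}\label{eq:N}
N(a,b)\,(b-a),\qquad N\text{ a Lipschitz matrix},\quad N(0,0)=\Id .
\end{equation}
We take $U$ so small that $|E(a,b)|\ge|b-a|/2$.

For a step function $u$ with values in $U$, let $\sigma_{x,i}=E_i(u(x-),u(x+))$ and regard $\sigma(u)=(\sigma_{x,i})$ as an element of $\ell^1(\R\times\{1,\dots,n\})$. The Glimm functional~\cite{G} is
\[
\Upsilon(u)=|\sigma(u)|_{\ell^1}+C_0\,\mathbf Q(u),\qquad
\mathbf Q(u)=\sum|\sigma_{x,i}\,\sigma_{y,j}| .
\]
The sum runs over $x<y$ and $i>j$, and also over $x<y$ and $i=j$ when this field is genuinely nonlinear and at least one of the two factors is negative. Next, set
\[
A_i^\pm[u](x)=\sum_{j<i,\ y>x}|\sigma_{y,j}|+\sum_{j>i,\ y\le x}|\sigma_{y,j}|
\]
for a linearly degenerate field. For a genuinely nonlinear one, add $\sum_{y>x}|\sigma_{y,i}|$ to $A_i^+$ and $\sum_{y\le x}|\sigma_{y,i}|$ to $A_i^-$. For step functions $u,v$ and for $p\in\Lone(\R;\R^n)$, let
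\begin{align*}
W_i^\pm&=1+\kappa_1\bigl(A_i^\pm[u]+A_i^\mp[v]\bigr)+\kappa_1\kappa_2\bigl(\mathbf Q(u)+\mathbf Q(v)\bigr),\\
[\,p\,]_{u,v}&=\sum_{i=1}^n\int_\R\bigl(p_i^+\,W_i^++p_i^-\,W_i^-\bigr)\,dx ,
\end{align*}
where $p_i^\pm=\max\{\pm p_i,0\}$. The map $p\mapsto[\,p\,]_{u,v}$ is subadditive and positively homogeneous. The stability functional of Bressan, Liu and Yang~\cite{BLY}, in the form given in~\cite{CG2}, is
\[
\Phi(u,v)=[\,H(u,v)\,]_{u,v} .
\]
The positive constants $C_0,\kappa_1,\kappa_2$ are those of~\cite[Chapters~7 and~8]{B}. They do not depend on $\delta$.

Let $\D^*_\delta$ be the set of step functions with values in $U$ and $\Upsilon<\delta$, and let $\D_\delta$ be its $\Lone$ closure. For $u,v\in\D_\delta$, let $\Xi(u,v)$ be the least value of $\liminf_\nu\Phi(u^\nu,v^\nu)$ over all sequences $u^\nu\to u$, $v^\nu\to v$ taken in $\D^*_\delta$. Functions in $\D^*_\delta$ have variation, and hence supremum, at most $2\delta$. For them $N=\Id+O(\delta)$ and $1\le W_i^\pm\le1+C\delta$. The same holds for all step functions of variation at most $2\delta$. It follows that
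\begin{gather}
\{u\in\Lone:\tv(u)\le\delta/2\}\subseteq\D_\delta\subseteq\{u\in\Lone:\tv(u)\le(1+C\delta)\delta\},\label{eq:dom}\\
(1-C\delta)\norm{u-v}\le\Xi(u,v)\le(1+C\delta)\norm{u-v},\label{eq:equiv}
\end{gather}
and that \eqref{eq:equiv} also holds for $\Phi$ on $\D^*_\delta$.

The following are all the facts about $S$ that we use.

\begin{theorem}\label{thm:SRS}
Under {\bf(F)}, there is $\delta_o>0$ such that the following hold for all sufficiently small $\delta$.
\begin{enumerate}
\item[(a)] $S$ is a semigroup on $\D_{\delta_o}$, Lipschitz in $(t,u)$, and leaves $\D_\delta$ invariant. Its orbits are weak entropy solutions. For a step function $u$ and small $t$, $S_tu$ is obtained by gluing the Lax solutions of the Riemann problems at the jumps of $u$.
\item[(b)] $\Xi(S_tu,S_tv)\le\Xi(u,v)$ for $u,v\in\D_\delta$ and $t\ge0$.
\item[(c)] For $u\in\D^*_\delta$ and small $\eps>0$, front tracking gives an $\Lone$ Lipschitz curve $u^\eps(t)$ of step functions of variation at most $2\delta$, with $u^\eps(0)=u$ and, for a.e.\ $t$,
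\[
\limsup_{s\to0+}\frac1s\,\norm{S_su^\eps(t)-u^\eps(t+s)}\le C\eps .
\]
\item[(d)] If $\tilde f$ satisfies {\bf(F)} and its SRS $\tilde S$ acts on a domain contained in $\D_{\delta_o}$, then $\norm{S_tu-\tilde S_tu}\le C\norm{Df-D\tilde f}_{\Czero}\,t$ on that domain.
\end{enumerate}
\end{theorem}

For (a) and (c), see~\cite[Chapters~7, 8 and \S9.1]{B}. Item~(b) is the limit form of the estimate of~\cite{BLY}; it is stated with the present parametrization in~\cite[Theorem~1.1]{CG2}. Item~(d) is~\cite[Corollary~2.5]{BC} and serves only for~\eqref{eq:dep1}.

We also use the standard error formula~\cite[Theorem~2.9]{B}. Let $T$ be a semigroup that is $L$-Lipschitz in the datum and, on bounded sets of data, Lipschitz in time. For any Lipschitz curve $w$ in its domain,
\begin{equation}\label{eq:err}
\norm{T_tw(0)-w(t)}\le L\int_0^t\liminf_{s\to0+}\frac1s\,\norm{T_sw(r)-w(r+s)}\,dr ,
\end{equation}
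as one sees by differentiating the Lipschitz function $r\mapsto\norm{T_{t-r}w(r)-T_tw(0)}$.

The first lemma is the key one.

\begin{lemma}[Almost convexity]\label{lem:convex}
There is a constant $K$ such that the following holds for all small $\delta$. Let $u,v\in\D_\delta$, let $\bar u,\bar v\in\Lone$ have variation at most $(1-K\delta)\delta$, and let $\theta\in[0,1]$. Then $u_\theta=(1-\theta)u+\theta\bar u$ and $v_\theta=(1-\theta)v+\theta\bar v$ belong to $\D_\delta$, and
\[
\Xi(u_\theta,v_\theta)\le(1-\theta+K\theta\delta)\,\Xi(u,v)+\theta\,(1+K\delta)\,\norm{\bar u-\bar v}.
\]
\end{lemma}

Fix $\tau>0$ with $\tau|M_{ii}|\le1$ for all $i$, set $\delta_1=\kappa=c/4$, and assume $\norm{Q}\le\delta_1$. One step of the splitting scheme is
\[
F_su=S_su+s\,G(S_su),\qquad 0\le s\le\tau .
\]
By~\eqref{eq:idea}, Lemma~\ref{lem:convex} makes it a contraction.

\begin{lemma}\label{lem:step}
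For small $\delta$, $F_s$ maps $\D_\delta$ into itself and $\Xi(F_su,F_sv)\le(1-\kappa s)\,\Xi(u,v)$.
\end{lemma}

Consistency comes from a known estimate, see~\cite[Remark~4.1]{AG} and~\cite[Proposition~3.10]{CG1}. We include a proof for completeness.

\begin{lemma}\label{lem:comm}
For small $\delta$, if $u\in\D_\delta$, $h\in\Lone$ and $\tv(h)\le4\delta$, then
\[
\norm{S_t(u+h)-S_tu-h}\le C\,t\,\tv(h).
\]
\end{lemma}

For a partition $\pi$ of $[0,t]$ with steps $s_1,\dots,s_m$ and mesh $|\pi|\le\tau$, write $F_\pi=F_{s_m}\circ\dots\circ F_{s_1}$. Lemma~\ref{lem:step}, the bounds~\eqref{eq:equiv} and $F_\pi0=0$ give
\begin{equation}\label{eq:stab}
\norm{F_\pi u-F_\pi v}\le2e^{-\kappa t}\norm{u-v},\qquad\norm{F_\pi u}\le2\norm{u}.
\end{equation}

\begin{lemma}\label{lem:limit}
For $u\in\D_\delta$ and $t\ge0$, the limit $P_tu=\lim_{|\pi|\to0}F_\pi u$ over partitions of $[0,t]$ exists in $\D_\delta$. For $t\le\tau$,
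\begin{equation}\label{eq:tan}
\norm{P_tu-S_tu-t\,G(u)}\le C(1+\norm{u})\,t^2 .
\end{equation}
\end{lemma}

This $P$ is the semigroup of Theorem~\ref{thm:main}.

\section{Technical Details}\label{sec:tech}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $a,b,\bar a,\bar b\in\R^n$ have norm at most $2\delta$. Put $a_\theta=(1-\theta)a+\theta\bar a$, define $b_\theta$ likewise, and let $N_\theta=N(a_\theta,b_\theta)$. By~\eqref{eq:N},
\[
E(a_\theta,b_\theta)-(1-\theta)E(a,b)=\theta\,N_\theta(\bar b-\bar a)+(1-\theta)(N_\theta-N_0)(b-a).
\]
Since $|N_\theta|\le1+C\delta$ and $|N_\theta-N_0|\le C\theta\delta$,
\begin{equation}\label{eq:point}
|E(a_\theta,b_\theta)-(1-\theta)E(a,b)|\le\theta(1+C\delta)\,|\bar b-\bar a|+C\theta\delta\,|b-a| .
\end{equation}
The same inequality holds for $H$.

Suppose first that $u,v\in\D^*_\delta$ and that $\bar u,\bar v$ are step functions. Summing~\eqref{eq:point} over the jumps of $u$ and $\bar u$ gives
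\begin{equation}\label{eq:sigma}
|\sigma(u_\theta)-(1-\theta)\sigma(u)|_{\ell^1}\le\theta\,\tv(\bar u)+C\theta\delta^2 .
\end{equation}
In particular $|\sigma(u_\theta)-\sigma(u)|_{\ell^1}\le C\theta\delta$. As a function of $\sigma\in\ell^1$, each $A_i^\pm(x)$ is $1$-Lipschitz. The function $\mathbf Q$ is $C\delta$-Lipschitz on the ball $|\sigma|_{\ell^1}\le2\delta$, because it is a sum of terms $|\alpha\beta|$ or $|\alpha\beta|-\alpha^+\beta^+$ over a fixed set of pairs of entries $\alpha,\beta$ of $\sigma$. Hence
\begin{equation}\label{eq:weights}
|A_i^\pm[u_\theta]-A_i^\pm[u]|\le C\theta\delta,\qquad|\mathbf Q(u_\theta)-\mathbf Q(u)|\le C\theta\delta^2 ,
\end{equation}
and likewise for $v$. From \eqref{eq:sigma}, \eqref{eq:weights} and $\mathbf Q(u)\le\delta^2$ we get
\[
\Upsilon(u_\theta)\le(1-\theta)\,\Upsilon(u)+\theta\bigl(\tv(\bar u)+C\delta^2\bigr)<\delta ,
\]
provided $K>C$. Thus $u_\theta\in\D^*_\delta$, and in the same way $v_\theta\in\D^*_\delta$.

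Let $q=H(u,v)$ and $q_\theta=H(u_\theta,v_\theta)$. The weights are at least $1$, so by~\eqref{eq:weights} those of $(u_\theta,v_\theta)$ are at most $1+C\theta\delta$ times those of $(u,v)$. Using subadditivity, and then~\eqref{eq:point} for $H$ integrated in $x$,
\begin{align*}
\Phi(u_\theta,v_\theta)
&\le(1-\theta)\,[\,q\,]_{u_\theta,v_\theta}+[\,q_\theta-(1-\theta)q\,]_{u_\theta,v_\theta}\\
&\le(1-\theta)(1+C\theta\delta)\,\Phi(u,v)+(1+C\delta)\,\norm{q_\theta-(1-\theta)q}\\
&\le(1-\theta+C\theta\delta)\,\Phi(u,v)+\theta(1+C\delta)\,\norm{\bar u-\bar v}.
\end{align*}

In the general case, choose $u^\nu\to u$ and $v^\nu\to v$ in $\D^*_\delta$ with $\Phi(u^\nu,v^\nu)\to\Xi(u,v)$, and approximate $\bar u,\bar v$ by step functions of no larger variation. The corresponding convex combinations lie in $\D^*_\delta$ and converge to $u_\theta,v_\theta$. The lemma follows from the definitions of $\D_\delta$ and $\Xi$.
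\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The norm of a matrix is its largest absolute column sum, so \eqref{eq:c} gives $|\Id+\tau M|\le1-c\tau$. For small $\delta$, the map $z\mapsto z+\tau g(z)$ therefore has Lipschitz constant at most $1-3c\tau/4$ on $|z|\le2\delta$. Convolution with $\tau Q$ multiplies the $\Lone$ norm and the variation by at most $c\tau/4$. Hence $J=\Id+\tau G$ satisfies $J0=0$ and, on $\D_\delta$,
\begin{equation}\label{eq:J}
\norm{Ju-Jv}\le\Bigl(1-\frac{c\tau}2\Bigr)\norm{u-v},\qquad
\tv(Ju)\le\Bigl(1-\frac{c\tau}2\Bigr)\tv(u).
\end{equation}
By~\eqref{eq:dom}, $\tv(Ju)\le(1-K\delta)\delta$ for small $\delta$. Apply Lemma~\ref{lem:convex} with $\bar u=Ju$, $\bar v=Jv$ and $\theta=s/\tau$. By \eqref{eq:idea}, \eqref{eq:J} and~\eqref{eq:equiv}, the map $\Id+sG$ preserves $\D_\delta$ and multiplies $\Xi$ by at most
\[
1-\theta+\theta\Bigl(1-\frac{c\tau}2\Bigr)+C\theta\delta=1-\Bigl(\frac c2-\frac{C\delta}\tau\Bigr)s\le1-\kappa s .
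\]
Compose with $S_s$ and use Theorem~\ref{thm:SRS}(a),(b).
\end{proof}

From here on, the construction of $P$ uses nothing about the source except $G(0)=0$ and two consequences of~\eqref{eq:J}:
\begin{equation}\label{eq:G}
\norm{G(u)-G(v)}\le\frac2\tau\norm{u-v},\qquad\tv(G(u))\le\frac{4\delta}\tau\qquad(u,v\in\D_\delta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Let $\rho(a,b)\in\Lone$ be the solution at time $1$ of the Riemann problem with states $a,b$, minus its initial datum. Let $\sigma=E(a,b)$, and let $\omega_0=a,\omega_1,\dots,\omega_n=b$ be the intermediate states. Then
\[
\rho(a,b)=\sum_{i=1}^n\sigma_i\int_0^1\psi_i'(\xi\sigma_i)(\omega_{i-1})\,\bigl(\chi_{\{x>\mu_i(\xi)\}}-\chi_{\{x>0\}}\bigr)\,d\xi ,
\]
where $\mu_i(\xi)$ equals $\lambda_i(\psi_i(\xi\sigma_i)(\omega_{i-1}))$ if $\sigma_i\ge0$, and the shock speed if $\sigma_i<0$. The two expressions agree at $\sigma_i=0$, so each integral is a bounded Lipschitz function of $(a,b)$ with values in $\Lone$. By~\eqref{eq:N} and the product rule,
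\[
\norm{\rho(a+\alpha,b+\beta)-\rho(a,b)}\le C|\beta-\alpha|+C(|\alpha|+|\beta|)\,|b-a| .
\]

For small $\delta$, all $\Lone$ functions of variation at most $6\delta$ lie in $\D_{\delta_o}$. By continuity we may assume that $u\in\D^*_\delta$ and that $h$ is a step function. Let $w$ be a step function with $\tv(w)\le2\delta$. Sum the last inequality over the jumps of $w$ and $h$. By Theorem~\ref{thm:SRS}(a) and self similarity, for small $s$,
\[
\norm{S_s(w+h)-S_sw-h}\le Cs\bigl(\tv(h)+\norm{h}_{\mathbf{L^\infty}}\tv(w)\bigr)\le Cs\,\tv(h).
\]
Use this with $w=u^\eps(r)$ from Theorem~\ref{thm:SRS}(c). Formula~\eqref{eq:err}, applied to the curves $u^\eps+h$ and $u^\eps$, gives
\[
\norm{S_t(u+h)-u^\eps(t)-h}\le Ct\,(\tv(h)+\eps),\qquad\norm{S_tu-u^\eps(t)}\le Ct\,\eps .
\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
As in~\cite{CG}, we first compare two steps with one. Let $r+s\le\tau$, $w=S_ru$ and $z=S_s(w+rG(w))$. Then
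\begin{align*}
F_sF_ru-F_{r+s}u={}&\bigl(z-S_sw-rG(w)\bigr)\\
&+r\bigl(G(w)-G(S_sw)\bigr)+s\bigl(G(z)-G(S_sw)\bigr).
\end{align*}
By Lemma~\ref{lem:comm}, \eqref{eq:G} and the Lipschitz continuity of $S$, the three terms have norms at most $Crs$, $Crs$ and $Crs\norm{u}$. So
\begin{equation}\label{eq:two}
\norm{F_sF_ru-F_{r+s}u}\le C(1+\norm{u})\,rs .
\end{equation}

Let $\pi$ be a partition of $[0,t]$, with $t\le\tau$. Merge its first two steps, and repeat until one step is left. By \eqref{eq:two} and~\eqref{eq:stab}, absorbing the step $s_k$ changes the final value by at most $C(1+\norm{u})\,t\,s_k$. Hence
\begin{equation}\label{eq:one}
\norm{F_\pi u-F_tu}\le C(1+\norm{u})\,t^2 .
\end{equation}

Now let $t$ be arbitrary and let $\pi'$ refine $\pi$. Subdivide the steps $s_k$ of $\pi$ one at a time. By \eqref{eq:one} and~\eqref{eq:stab},
\[
\norm{F_{\pi'}u-F_\pi u}\le C(1+\norm{u})\sum_ks_k^2\le C(1+\norm{u})\,t\,|\pi| .
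\]
Any two partitions have a common refinement and $\D_\delta$ is closed, so the limit $P_tu$ exists. Finally, \eqref{eq:tan} follows from~\eqref{eq:one} and $\norm{G(S_tu)-G(u)}\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta_*$ so that all the statements above hold for $\delta\le\delta_*$. Concatenating partitions and using~\eqref{eq:stab} shows that $P_{s+t}=P_sP_t$. Item~(1) is in~\eqref{eq:dom}, and (4) follows from~\eqref{eq:tan}. The limit of~\eqref{eq:stab} gives the first estimate in~(3), together with $\norm{P_ru}\le2\norm{u}$. Applying \eqref{eq:tan} at $P_ru$ then gives $\norm{P_{r+s}u-P_ru}\le C(1+\norm{u})\,s$ for $s\le\tau$. Summing such increments yields the second estimate in~(3).

To prove~(2), let $\eta$ be a convex $\mathbf{C^1}$ entropy with flux $\zeta$, and let $\varphi\ge0$ be a test function on $]0,+\infty[\,\times\R$. The function $I(t)=\int\eta(P_tu)\,\varphi(t,x)\,dx$ is Lipschitz with compact support. Fix $t$ and put $w=P_tu$. As $s\to0+$, both $P_sw$ and $S_sw$ stay uniformly bounded and tend to $w$ in $\Lone$, while $(P_sw-S_sw)/s\to G(w)$ in $\Lone$ by~(4). Therefore
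\[
\eta(P_sw)=\eta(S_sw)+s\,D\eta(w)\,G(w)+o(s)\quad\text{in }\Lone .
\]
The entropy inequality for $S$ gives
\[
\int\eta(S_sw)\,\varphi(t+s,x)\,dx\le I(t)+s\int\bigl(\eta(w)\,\partial_t\varphi+\zeta(w)\,\partial_x\varphi\bigr)\,dx+o(s).
\]
Hence, for a.e.\ $t$,
\[
I'(t)\le\int\bigl(\eta(w)\,\partial_t\varphi+\zeta(w)\,\partial_x\varphi+D\eta(w)\,G(w)\,\varphi\bigr)\,dx .
\]
Integrating in $t$ gives the entropy inequality for~\eqref{eq:BL}. The choices $(\eta,\zeta)=\pm(u_i,f_i)$ give the equation itself, and the datum is attained by~(3).

It remains to compare two systems. For $w\in\tilde\D_{\tilde\delta}$, item~(4) for both systems and Theorem~\ref{thm:SRS}(d) give
\[
\limsup_{s\to0+}\frac1s\,\norm{P_sw-\tilde P_sw}\le C\norm{Df-D\tilde f}_{\Czero}+\norm{(G-\tilde G)(w)} .
\]
Formula~\eqref{eq:err}, with $T=P$ and the curve $r\mapsto\tilde P_ru$, yields~\eqref{eq:dep1}. Back in the original coordinates,
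\[
\norm{(G-\tilde G)(w)}_{\Lone}\le\bigl(\norm{g-\tilde g}_*+\norm{Q-\tilde Q}_{\Lone}\bigr)\norm{w}_{\Lone},
\]
and $\norm{\tilde P_ru}_{\Lone}\le\tilde{\mathcal L}\norm{u}_{\Lone}$ by~(3), since $\tilde P_r0=0$. This proves~\eqref{eq:dep2}.
\end{proof}

\end{document}
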